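# A short proof of rigidity for quasi-Einstein manifolds with low-dimensional focal set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horácio proved that a compact $m$-quasi-Einstein manifold with boundary, $m>1$ and constant scalar curvature is rigid if the maximum set of its potential has dimension two or three. We give a shorter, self-contained proof. It rests on one scalar identity for the difference between the normalized Ricci tensor and its spectral projection.

## 1. Introduction

Throughout, $(M^n,g)$, $n\ge2$, is a compact connected Riemannian manifold with nonempty boundary and constant scalar curvature $R$. The smooth function $u$ satisfies
$$\nabla^2u=\frac um(\operatorname{Ric}-\lambda g),\qquad u>0\text{ in the interior},\qquad u=0\text{ on }\partial M,\tag{1}$$
where $m>1$ and $\lambda$ are constants. One calls $M$ *rigid* if it is Einstein or its universal cover is a product of Einstein manifolds.

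As we reprove in §2, $\lambda>0$ and the set $F$ of maximum points of $u$ is a closed connected submanifold. Put
$$k=\dim F,\qquad q=n-k,\qquad \alpha=\frac{\lambda}{m+q-1}.$$
Let $\mathbb S^k(c)$ and $\mathbb S^q_+(c)$ denote the sphere and the hemisphere of curvature $c$. For $q=1$ the hemisphere is an interval of length $\pi/\sqrt c$.

**Theorem** (Horácio [H1, Theorem 1.3]). *If $k\in\{2,3\}$, then $M$ is rigid. Its universal cover is $\mathbb S^k(\lambda/(k-1))\times\mathbb S^{n-k}_+(\alpha)$, and $M$ is the quotient of this product by a finite group of isometries, of order at most two when $k=2$. In dimension six, $M$ is rigid except possibly when $k=4$.*

We prove the following two statements.

**Proposition A.** *If $F$ is totally geodesic, then $\operatorname{Ric}^F=\lambda g_F$ and the universal cover of $M$ is $\widetilde F\times\mathbb S^q_+(\alpha)$, with deck group $\pi_1(F)$.*

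**Proposition B.** *If $k\le3$ or $q=1$, then $F$ is totally geodesic.*

They imply the Theorem. For $k\in\{2,3\}$ the Einstein manifold $F$ has constant curvature $\lambda/(k-1)$. So $\widetilde F$ is a round sphere and $\pi_1(F)$ is finite, and $F$ is $\mathbb S^2$ or $\mathbb{RP}^2$ if $k=2$. For $n=6$, Proposition B covers every $k\ne4$. For $n\le5$ it covers every $k$.

### Previous work

He, Petersen and Wylie [HPW2] proved rigidity for $n=3$ and for $k=0$. Costa, Ribeiro and Zhou [CRZ] proved it for $n=4$ and for $k=n-1$. Z. Cao [C] treated $(n,k)=(5,3)$. The only proof of the full Theorem that I know is in [H1]. It has the same two steps as ours, but proves them by unrelated methods.

- For Proposition A it adapts the argument of Li, Li, Ou, Qu, Wu and Zhou [L+] for Ricci solitons. One studies the metrics on the normal spheres of $F$ and bounds an averaged curvature from both sides, using Walczak's formula and the second variation of the Einstein–Hilbert functional. One then applies analyticity and the radial flatness theorem of [HPW2].
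- For $k=2,3$ it uses a Bochner formula for $\nabla\operatorname{Ric}$ along $F$. This requires the Laplacian of the curvature tensor and all components of $\nabla^2\operatorname{Ric}$ with a tangent entry. Most of that computation is imported from [H2].

### What is new

The new contribution is the proof. We write the normalized Ricci tensor as $\Pi+E$, where $\Pi$ is its *spectral* projection, and pair its elliptic equation with $\Pi-E$. The cross terms cancel, and a few lines give identity (9) below. Both steps come from this identity.

- Its leading Taylor coefficient shows that if $E$ vanishes along $F$ to finite order $\kappa$, then $2\kappa-1\le\kappa$. This replaces the entire analysis of the normal spheres, including the second variation. The splitting is then read off directly, without the radial flatness theorem.
- Its second-order Taylor coefficient shows that $F$ is totally geodesic, for $k=2$ and $k=3$ at once. Neither the Laplacian of the curvature tensor nor the full Hessian of $\operatorname{Ric}$ is needed.

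Several ideas are borrowed. Examining the first nonzero Taylor coefficient of a defect tensor comes from [L+], as does the analogue of (6) for a different projection. Our function $\varphi$ is a sum of smallest Ricci eigenvalues, up to normalization, and such sums are used in [OQW, LOQW]. Formula (10) is Walczak's [W]. The use of a Simons-type formula and the Cayley–Hamilton identity at the end of §5 follows [H2]. The facts in §2 are known; see [HPW2, CRZ, H1].

All of these ingredients are proved below. Beyond textbook material, we quote only the following result.

**Analyticity** [HPW1, Proposition 2.4]. *For a solution of (1), $g$ and $u$ are real analytic in harmonic coordinates in the interior of $M$.*

### Conventions

We use orthonormal frames, sum over repeated indices, and identify symmetric 2-tensors with endomorphisms. Norms and inner products are full contractions. The sign of the curvature is fixed by
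$$(\nabla_a\nabla_b-\nabla_b\nabla_a)\xi_c=R_{abcd}\xi_d,$$
so that $\operatorname{Ric}_{bd}=R_{abad}$. Put $\operatorname{Rm}(S)_{bd}=R_{abcd}S_{ac}$. The bilinear form $\operatorname{Rm}(S,S')=\langle\operatorname{Rm}(S),S'\rangle$ is symmetric.

## 2. Setup

**Normalization.** Since $R$ is constant, the trace and the divergence of (1) give $\operatorname{Ric}(\nabla u)=\rho\nabla u$, where $(m-1)\rho=(n-1)\lambda-R$. Hence $|\nabla u|^2+\frac{\lambda-\rho}{m}u^2$ is constant, that is,
$$|\nabla u|^2=\tfrac{\lambda-\rho}{m}\big((\max u)^2-u^2\big).$$
As $u$ is not constant, $\lambda>\rho$. Rescale $g$ and $u$ so that $\lambda-\rho=m$ and $\max u=1$. Then $|\nabla u|^2=1-u^2$, so $F$ is the critical set of $u$.

The tensor $A=(\operatorname{Ric}-\rho g)/m$ has constant trace and satisfies
$$\nabla^2u=u(A-I),\qquad A\nabla u=0,\qquad \operatorname{div}A=0,\qquad |A|^2=\operatorname{tr}A.\tag{2}$$
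The last identity is the divergence of $A\nabla u=0$. Differentiating $A\nabla u=0$ at a point of $F$ gives $A^2=A$ there.

Near $F$, let $\Pi$ be the orthogonal projection onto the sum of the eigenspaces of $A$ with eigenvalue greater than $\frac12$, and let $\Pi^\perp=I-\Pi$. Then $\Pi$ is smooth, has rank $\operatorname{tr}A$, and equals $A$ on $F$.

The field $\nabla u$ is a section of $\ker\Pi$ with zero set $F$. Its derivative along $F$ is $-\Pi^\perp$, so it is transverse to the zero section. Thus $F$ is a closed submanifold with $TF=\operatorname{im}\Pi$ and $k=\operatorname{tr}A$. Since $F\ne M$, we have $q\ge1$. From $R=n\rho+mk$ and the definition of $\rho$ we obtain $\rho=q-1$. Therefore
$$\operatorname{Ric}=(q-1)I+mA,\qquad\lambda=m+q-1,\qquad\alpha=1,\qquad\Delta u=-qu.$$

**The distance to $F$.** Put $r=\arccos u$. Off $F$, the field $\nu=\nabla r$ has unit length, so its flow lines are geodesics. The backward flow line from $x$ reaches $F$ after time $r(x)$, and $r$ is 1-Lipschitz. Hence $r$ is the distance to $F$, and the flow lines are the normal geodesics of $F$.

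The normal exponential map is a diffeomorphism on a small disc bundle. Following the flow of $\nu$, we see that it is a diffeomorphism from the closed disc bundle of radius $\pi/2$ onto $M$. In particular, $F$ is connected. By (2),
$$\nabla_Z\nu=\cot r\,(I-A)Z\quad\text{for }Z\perp\nu,\qquad\qquad\Delta r=(q-1)\cot r.\tag{3}$$

**Averages.** Put $s=\sin r$. For a function $w$, let $\overline w(r)$ be the average of $w(\exp r\theta)$ over all unit normal vectors $\theta$ of $F$. By (3), the level sets of $r$ have volume density $s^{q-1}$ relative to the unit normal bundle. So the divergence theorem gives
$$\overline{\operatorname{div}Z}=s^{1-q}\frac{d}{dr}\Big(s^{q-1}\,\overline{\langle Z,\nu\rangle}\Big).\tag{4}$$
If $w$ is smooth near $F$, then $\overline w$ is smooth and even in $r$, so $\overline w=w_0+w_2s^2+\cdots$. Taking $Z=\nabla w$ in (4) shows that *the average of $\Delta w$ over $F$ is $2qw_2$.*

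**The equation for $A$.** The Ricci and contracted Bianchi identities give the standard formula
$$\begin{aligned}(\Delta\nabla^2u-\nabla^2\Delta u)_{bc}={}&\big(\operatorname{Ric}\circ\nabla^2u+\nabla^2u\circ\operatorname{Ric}-2\operatorname{Rm}(\nabla^2u)\big)_{bc}\\&+(\nabla_b\operatorname{Ric}_{cd}+\nabla_c\operatorname{Ric}_{bd}-\nabla_d\operatorname{Ric}_{bc})\nabla_du.\end{aligned}$$
Insert (2), $\Delta u=-qu$ and $(\nabla_ZA)\nabla u=-u(A^2-A)Z$. The result is
$$u\Delta A+2\nabla_{\nabla u}A=2u\operatorname{Ric}\circ A-2u\operatorname{Rm}(A)-2mu(A^2-A)-m\nabla_{\nabla u}A.$$
With $X=-\nabla u/u$ and $\mathcal L=\Delta-(m+2)\nabla_X$, this says
$$\mathcal LA=2\lambda A-2\operatorname{Rm}(A)\tag{5}$$
in the interior of $M$. On $F$ we have $X=0$ and $\nabla X=\Pi^\perp$.

## 3. The identity

Near $F$ we use frames with $e_i,e_j,e_l,e_p\in\operatorname{im}\Pi$ and $e_\beta,e_\gamma,e_\delta\in\ker\Pi$. The indices $a,b,c,d$ are unrestricted. "Diagonal" and "off-diagonal" refer to the blocks of this splitting. Differentiating $\Pi^2=\Pi$ shows that each $\nabla_a\Pi$ is off-diagonal.

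Define
$$E=A-\Pi,\qquad\varphi=\tfrac12|E|^2,\qquad Y=(I-2\Pi)\operatorname{div}\Pi.$$
The tensor $E$ is diagonal and trace free, vanishes on $F$, and satisfies $E\nu=0$. Since $|A|^2=k=|\Pi|^2$,
$$\langle\Pi,E\rangle=-\varphi.\tag{6}$$
Using $\Pi\nu=0$, (3) and (6), we find
$$\langle Y,\nu\rangle=\langle\operatorname{div}\Pi,\nu\rangle=-\langle\Pi,\nabla\nu\rangle=-\varphi\cot r.\tag{7}$$
Let $\overline\varphi\sim c_2s^2+c_4s^4+\cdots$ be the Taylor series of $\overline\varphi$. Then (4) and (7) give
$$\overline{\Delta\varphi}\sim\sum_j jc_jP_j,\qquad\overline{\operatorname{div}Y}\sim-\sum_jc_jP_j,\qquad P_j=(j+q-2)s^{j-2}-(j+q-1)s^j.\tag{8}$$

Finally, let
$$N(Z,Z')=\Pi^\perp[\Pi Z,\Pi Z']+\Pi[\Pi^\perp Z,\Pi^\perp Z'].$$
This tensor vanishes exactly when $\operatorname{im}\Pi$ and $\ker\Pi$ are both integrable. Its only components are
$$N_{ij\gamma}=\nabla_i\Pi_{j\gamma}-\nabla_j\Pi_{i\gamma},\qquad N_{\beta\gamma i}=\nabla_\gamma\Pi_{\beta i}-\nabla_\beta\Pi_{\gamma i}.$$
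Hence $|N|^2=|\nabla\Pi|^2-2\nabla_a\Pi_{bc}\nabla_b\Pi_{ac}$.

**Lemma 1.** *Near $F$,*
$$\boxed{\,2\Delta\varphi+2\operatorname{div}Y-|\nabla E|^2+2|\operatorname{div}\Pi|^2+|N|^2+2\operatorname{Rm}(E,E)=2(m+2)X\varphi+(4\lambda-2m)\varphi.\,}\tag{9}$$

*Proof.* The tensor $\nabla_a\Pi$ is orthogonal to $\Pi$ and to $E$. So (6) gives $\langle\nabla_aA,\Pi-E\rangle=-2\nabla_a\varphi$. Taking the divergence, and pairing (5) with $\Pi-E$, we get
$$-2\mathcal L\varphi-|\nabla\Pi|^2+|\nabla E|^2=\langle\mathcal LA,\Pi-E\rangle=2\lambda(k-2\varphi)-2\operatorname{Rm}(\Pi,\Pi)+2\operatorname{Rm}(E,E).$$
The divergence of $\Pi^2=\Pi$ shows that $Y_a=\Pi_{bc}\nabla_b\Pi_{ac}-\Pi_{ac}\nabla_b\Pi_{bc}$. The Ricci identity then gives
$$\operatorname{div}Y=\nabla_a\Pi_{bc}\nabla_b\Pi_{ac}-|\operatorname{div}\Pi|^2+\langle\operatorname{Ric},\Pi\rangle-\operatorname{Rm}(\Pi,\Pi).\tag{10}$$
By (6), $\langle\operatorname{Ric},\Pi\rangle=\lambda k-m\varphi$. Eliminating $\operatorname{Rm}(\Pi,\Pi)$ between the two displayed equations gives (9). ∎

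Let $h^\beta_{ij}=\langle\nabla_ie_j,e_\beta\rangle$ be the second fundamental form of $F$.

**Lemma 2.** *On $F$,*
$$\nabla_i\Pi_{j\beta}=\nabla_\beta E_{ij}=h^\beta_{ij},\qquad\nabla_\beta\Pi=0,$$
*and all other components of $\nabla E$ vanish. Moreover, $F$ is minimal, and $\operatorname{div}\Pi$ and $N$ vanish on $F$.*

*Proof.* Along $F$, $\Pi$ is the projection onto $TF$ and $E=0$. So $\nabla_i\Pi_{j\beta}=h^\beta_{ij}$ and $\nabla_iE=0$. Differentiating $\Pi E=E\Pi$ shows that $\nabla_aE$ is diagonal on $F$. Thus $\nabla_aE$ and $\nabla_a\Pi$ are the diagonal and off-diagonal parts of $\nabla_aA$.

On $F$, the tensor $\nabla A=\nabla^3u$ is totally symmetric, because $\nabla u=0$. Hence
$$\nabla_\beta E_{ij}=\nabla_iA_{j\beta}=h^\beta_{ij},\qquad\nabla_\beta\Pi_{\gamma i}=\nabla_iA_{\beta\gamma}=0.$$
Differentiating $A\nu=0$ along a normal geodesic gives $(\nabla_\theta A)(\theta,\theta)=0$ for every normal $\theta$. By polarization, $\nabla_\beta E_{\gamma\delta}=0$. Now $\operatorname{tr}E=0$ gives $h^\beta_{ii}=0$, and the claims about $\operatorname{div}\Pi$ and $N$ follow. ∎

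## 4. Proof of Proposition A

Suppose $h=0$. By Lemma 2, $E=O(r^2)$.

**Step 1: $A$ is a projection.** Suppose that $E$ vanishes along $F$ to a finite order $\kappa\ge2$. Use Fermi coordinates $(y,x)$, with $y\in F$ and $x\in\mathbb R^q$, and frames parallel along the normal geodesics. Then
$$E=E_\kappa(y,x)+O(r^{\kappa+1}),$$
where $E_\kappa\not\equiv0$ is a homogeneous polynomial of degree $\kappa$ in $x$. Let $a>0$ be the average of $|E_\kappa|^2$ over the unit normal bundle. The first nonzero coefficient of $\overline\varphi$ is $c_{2\kappa}=a/2$, so (8) gives
$$\overline{2\Delta\varphi+2\operatorname{div}Y}=(2\kappa-1)(2\kappa+q-2)\,a\,r^{2\kappa-2}+O(r^{2\kappa}).$$

The $y$-derivatives of $E$ and the connection terms in $\nabla E$ are $O(r^\kappa)$. Hence $|\nabla E|^2=|\partial_xE_\kappa|^2+O(r^{2\kappa-1})$. On the unit sphere, the radial derivative of $E_\kappa$ is $\kappa E_\kappa$. Its entries are sums of spherical harmonics of degree at most $\kappa$, whose eigenvalues are at most $\kappa(\kappa+q-2)$. Therefore
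$$\overline{|\nabla E|^2}\le\kappa(2\kappa+q-2)\,a\,r^{2\kappa-2}+O(r^{2\kappa-1}).$$

But (9) implies $2\Delta\varphi+2\operatorname{div}Y\le|\nabla E|^2+O(r^{2\kappa})$. So $2\kappa-1\le\kappa$, a contradiction.

Thus $E$, and with it $A^2-A$, vanishes to infinite order along $F$. By analyticity, $A^2=A$ on $M$.

**Step 2: the splitting.** Now $\Pi=A$ is defined on all of $M$, and the proof of (9) applies in the whole interior. Since $E=0$ and $\operatorname{div}\Pi=0$, it gives $N=0$.

For $Z\in\ker\Pi$, the equation $N(\nu,Z)=0$ and (3) give
$$(\nabla_\nu\Pi)Z=(\nabla_Z\Pi)\nu=-\Pi\nabla_Z\nu=0.$$
As $\nabla_\nu\Pi$ is symmetric and off-diagonal, it vanishes.

Take a curve $\theta(\sigma)$ of unit normal vectors of $F$, with base velocity $\xi\in TF$ and normal covariant derivative $\zeta$. By (3), the field $J=\partial_\sigma\exp(r\theta(\sigma))$ satisfies
$$\nabla_\nu J=\nabla_J\nu=\cot r\,\Pi^\perp J,\qquad J(0)=\xi,\qquad J'(0)=\zeta.$$
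In a parallel frame along the geodesic, $\Pi$ is constant, so $J=\xi+\sin r\,\zeta$.

Thus the exponential map carries the horizontal distribution of the normal connection, given by $\zeta=0$, onto $\operatorname{im}\Pi$. The latter is integrable, so the normal connection is flat. The pullback of the normal bundle to $\widetilde F$ therefore has a parallel orthonormal frame. In this frame, the formula for $J$ says that the metric on the pulled-back disc bundle is
$$g_{\widetilde F}+dr^2+\sin^2r\,g_{\mathbb S^{q-1}},\qquad0\le r\le\pi/2.$$
This is $\widetilde F\times\mathbb S^q_+(1)$, and it covers $M$ with deck group $\pi_1(F)$. Finally, $\operatorname{Ric}=(q-1)I+m\Pi$ equals $\lambda$ on the first factor. ∎

## 5. Proof of Proposition B

If $q=1$, then $|I-A|^2=1$ by (2), and $(I-A)\nu=\nu$. So $I-A=\nu\otimes\nu$ off $F$. Hence $E=0$, and $h=0$ by Lemma 2.

For $k\le3$, we apply $\Delta$ to (9) and integrate over $F$. We write $f_1\simeq f_2$ if $\int_Ff_1=\int_Ff_2$. Formulas are evaluated on $F$ unless stated otherwise, and $\Delta$ is always the Laplacian of $M$.

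Let $H_\beta$ be the matrix $(h^\beta_{ij})$, and put
$$t=|h|^2,\qquad T=\sum_\beta H_\beta^2,\qquad G_{\beta\gamma}=\langle H_\beta,H_\gamma\rangle,\qquad K_{\beta\gamma}=[H_\beta,H_\gamma].$$
Then
$$\sum|H_\beta H_\gamma|^2=|T|^2,\qquad\tau:=\sum\langle H_\beta H_\gamma,H_\gamma H_\beta\rangle=|T|^2-\tfrac12|K|^2.$$
For the curvature terms, put
$$(L_{\beta\gamma})_{ij}=R_{\beta i\gamma j},\qquad B=\operatorname{Ric}^F-\lambda I,\qquad\omega=\sum\operatorname{Rm}(H_\beta,H_\beta),\qquad\omega_F=\sum\operatorname{Rm}^F(H_\beta,H_\beta).$$
Let $D$ be the induced connection on normal-valued tensors of $F$, and let $v^\beta_j=D_ih^\beta_{ij}$. The normal curvature is defined by $[D_i,D_j]\xi_\beta=(R^\perp_{\beta\gamma})_{ij}\xi_\gamma$. Since $F$ is minimal, the Gauss, Codazzi and Ricci equations give
$$\begin{gathered}R_{lilj}=\operatorname{Ric}^F_{ij}+T_{ij},\qquad\omega=\omega_F-|G|^2+\tau,\\ C^\beta_{ilj}:=R_{\beta ilj}=D_lh^\beta_{ij}-D_jh^\beta_{il},\qquad C^\beta_{llj}=v^\beta_j,\\(L_{\beta\gamma})_{ij}-(L_{\beta\gamma})_{ji}=R_{\beta\gamma ij}=(R^\perp_{\beta\gamma}-K_{\beta\gamma})_{ij}.\end{gathered}\tag{11}$$

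### Step 1: second derivatives

Differentiate Lemma 2 along $F$, in a frame with $\nabla_le_i=h^\gamma_{li}e_\gamma$ and $\nabla_le_\beta=-h^\beta_{li}e_i$ at the given point. This gives
$$\nabla_l\nabla_\beta E_{ij}=D_lh^\beta_{ij},\qquad\nabla_l\nabla_\beta E_{\gamma j}=(H_\gamma H_\beta)_{lj},\qquad\nabla_i\nabla_\beta\Pi_{j\gamma}=(H_\beta H_\gamma)_{ij}.$$
The two derivatives of $E$ commute, because $E=0$ on $F$. For $\Pi$, the Ricci identity gives
$$\nabla_\beta\nabla_i\Pi_{j\gamma}=(H_\beta H_\gamma+L_{\beta\gamma})_{ij}.\tag{12}$$
Antisymmetrizing (12) in $i,j$ yields $\nabla_\beta N_{ij\gamma}=(R^\perp_{\beta\gamma})_{ij}$.

Differentiating $\Pi E=E\Pi$ twice in normal directions shows that $\nabla_\beta\nabla_\gamma E$ is diagonal. Hence $\nabla_\beta(\operatorname{div}\Pi)_j=-\nabla_\beta(\operatorname{div}E)_j=-v^\beta_j$. Counting these components, we obtain
$$|\nabla^2E|^2\ge2|Dh|^2+4|T|^2,\qquad|\nabla N|^2\ge|R^\perp|^2,\qquad|\nabla\operatorname{div}\Pi|^2\ge|v|^2.\tag{13}$$

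Along the normal geodesic with initial velocity $\theta$, equation (7) reads
$$\nu_a\Pi_{bc}\nabla_b\Pi_{ac}=-\tfrac r2\,G(\theta,\theta)+O(r^2).$$
Differentiate at $r=0$, use (12), and polarize. This gives
$$G_{\beta\gamma}+\operatorname{tr}L_{\beta\gamma}=-\tfrac12G_{\beta\gamma}.\tag{14}$$

### Step 2: the Laplacian of $E$

Near $F$, put $Q=\sum_a(\nabla_a\Pi)^2$. Applying $\Delta$ to $\Pi^2=\Pi$ shows that the diagonal part of $\Delta\Pi$ is $2(I-2\Pi)Q$. So, near $F$ and modulo off-diagonal tensors, (5) reads
$$\Delta E\equiv(m+2)\nabla_XE+2\lambda E-2\operatorname{Rm}(E)-2W,\qquad W=\operatorname{Rm}(\Pi)-\lambda\Pi+(I-2\Pi)Q.\tag{15}$$
On $F$, the blocks of $Q$ are $T$ and $G$. By (11) and (14), the diagonal blocks of $W$ are $B$ and $-\frac12G$. Therefore
$$|\Delta E|^2\ge4|B|^2+|G|^2.\tag{16}$$

Since $\nabla_\beta\Pi=0$ on $F$, a normal derivative there commutes with taking blocks. So (15) and Lemma 2 give
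$$\langle\nabla E,\nabla\Delta E\rangle=(m+2+2\lambda)t-2\omega-2\Omega,\qquad\Omega:=h^\beta_{ij}\nabla_\beta W_{ij}.\tag{17}$$
Using (12) to differentiate $Q$, we find
$$\Omega=h^\beta_{ij}\nabla_\beta R_{lilj}-2\tau-2\langle H_\gamma H_\beta,L_{\beta\gamma}\rangle.$$

The second Bianchi identity says $\nabla_\beta R_{lilj}=\nabla_lR_{\beta ilj}-\nabla_iR_{\beta llj}$. In the frame of Step 1,
$$\begin{aligned}\nabla_lR_{\beta ilj}&=D_lC^\beta_{ilj}+h^\beta_{lp}R_{pilj}-h^\gamma_{il}R_{\beta\gamma lj}+h^\gamma_{lj}R_{\beta i\gamma l},\\ \nabla_iR_{\beta llj}&=D_iv^\beta_j-h^\beta_{ip}R_{lplj}-h^\gamma_{il}R_{\beta\gamma lj}-h^\gamma_{il}R_{\beta l\gamma j}+h^\gamma_{ij}R_{\beta l\gamma l}.\end{aligned}$$
Subtract, contract with $h^\beta_{ij}$, and integrate the $D$-terms by parts. By (11) and (14),
$$h^\beta_{ij}\nabla_\beta R_{lilj}\simeq|v|^2-\tfrac12|C|^2+\omega+\langle\operatorname{Ric}^F+T,T\rangle+\langle H_\beta H_\gamma+H_\gamma H_\beta,L_{\beta\gamma}\rangle+\tfrac32|G|^2.$$
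In $\Omega$, the terms containing $L$ combine to $\langle K,L\rangle=\frac12\langle K,R^\perp-K\rangle$. Using (11) for $\omega$, we conclude that
$$\Omega\simeq|v|^2-\tfrac12|C|^2+\omega_F+\langle\operatorname{Ric}^F,T\rangle+\tfrac12|G|^2+\tfrac12\langle K,R^\perp\rangle.\tag{18}$$

### Step 3: the Laplacian of the identity

Since $\Delta\varphi=|\nabla E|^2+\langle E,\Delta E\rangle$ near $F$, the first three terms of (9) equal
$$\tfrac12(\Delta\varphi+4\operatorname{div}Y)+\tfrac12|\nabla E|^2+\tfrac32\langle E,\Delta E\rangle.$$
We apply $\Delta$ to each summand.

For the first, the coefficient $c_4$ cancels in (8), leaving
$$\tfrac12\,\overline{\Delta\varphi+4\operatorname{div}Y}=-qc_2+(q+1)c_2s^2+O(s^4).$$
By the remark after (4), $\frac12\Delta(\Delta\varphi+4\operatorname{div}Y)\simeq(q+1)\Delta\varphi=(q+1)t$.

For the second, commute derivatives, using $E=0$ on $F$ and Lemma 2:
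$$\begin{aligned}\tfrac12\Delta|\nabla E|^2&=|\nabla^2E|^2+\langle\nabla E,\nabla\Delta E\rangle+\operatorname{Ric}_{\beta\gamma}G_{\beta\gamma}+4R_{\gamma\beta il}h^\gamma_{lj}h^\beta_{ij}\\&=|\nabla^2E|^2+\langle\nabla E,\nabla\Delta E\rangle+(q-1)t-2\langle K,R^\perp-K\rangle.\end{aligned}$$

For the third, $\Delta\langle E,\Delta E\rangle=|\Delta E|^2+2\langle\nabla E,\nabla\Delta E\rangle$.

The other terms on the left of (9) are quadratic in tensors that vanish on $F$. Their Laplacians add up to $4|\nabla\operatorname{div}\Pi|^2+2|\nabla N|^2+4\omega$. Since $\Delta(X\varphi)=2t$, the Laplacian of the right side of (9) is $(2m+8+4\lambda)t$.

Add these contributions, and use (17) and $m+q=\lambda+1$:
$$0\simeq|\nabla^2E|^2+\tfrac32|\Delta E|^2+4|\nabla\operatorname{div}\Pi|^2+2|\nabla N|^2-2\langle K,R^\perp-K\rangle-4\omega-8\Omega+(6\lambda+2)t.\tag{19}$$
By (13) and (16), the first four terms are together at least
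$$2|Dh|^2+4|T|^2+6|B|^2+\tfrac32|G|^2+4|v|^2+2|R^\perp|^2.$$
By (11), $-4\omega=-4\omega_F+4|G|^2-4|T|^2+2|K|^2$. Integration by parts on $F$ gives the Simons-type formula
$$\begin{aligned}|Dh|^2-\tfrac12|C|^2=D_lh^\beta_{ij}D_jh^\beta_{il}&\simeq|v|^2-h^\beta_{ij}[D_l,D_j]h^\beta_{il}\\&=|v|^2+\omega_F-\langle\operatorname{Ric}^F,T\rangle+\tfrac12\langle K,R^\perp\rangle.\end{aligned}$$
Substituting these three facts and (18) into (19) yields
$$\begin{aligned}0\ge\int_F\Big(&5|C|^2-2|v|^2+2|R^\perp|^2-5\langle K,R^\perp\rangle+4|K|^2+\tfrac32|G|^2\\&+6|B|^2-10\big(\omega_F+\langle\operatorname{Ric}^F,T\rangle\big)+(6\lambda+2)t\Big).\end{aligned}\tag{20}$$

### Step 4: the sign for $k\le3$

Each $v^\beta_j=\sum_{l\ne j}C^\beta_{llj}$ has at most two summands, so $|v|^2\le2|C|^2$. Also $2|R^\perp|^2-5\langle K,R^\perp\rangle\ge-\frac{25}8|K|^2$. So the first line of the integrand in (20) is at least
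$$\tfrac78|K|^2+\tfrac32|G|^2.$$

Let $H$ be a trace-free symmetric matrix of size $k\le3$, with eigenvalues $\mu_i$. Then
$$2\mu_i\mu_j=|H|^2-2\mu_i^2-2\mu_j^2\quad(i\ne j),\qquad\operatorname{tr}H^4=\tfrac12|H|^4.$$
In an eigenbasis of $H$, multiply the first identity by $R^F_{ijij}$ and sum over $i<j$. This gives
$$\operatorname{Rm}^F(H,H)=\big\langle\operatorname{Ric}^F,\tfrac12|H|^2I-2H^2\big\rangle.$$
Thus $\omega_F+\langle\operatorname{Ric}^F,T\rangle=-\langle\operatorname{Ric}^F,T_0\rangle$, where $T_0=T-\frac t2I$. The second line of the integrand therefore equals
$$6|B|^2+10\langle B,T_0\rangle+\big((16-5k)\lambda+2\big)t.$$
Since $k\le3$, this is at least $-\frac{25}6|T_0|^2+2t$.

In the second identity, put $H=xH_\beta+yH_\gamma$, take the coefficient of $x^2y^2$, and sum over $\beta,\gamma$. We get $4|T|^2+2\tau=t^2+2|G|^2$, that is, $6|T|^2=t^2+|K|^2+2|G|^2$. Hence
$$|T_0|^2=|T|^2-\big(1-\tfrac k4\big)t^2\le|T|^2-\tfrac16t^2=\tfrac16|K|^2+\tfrac13|G|^2.$$

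The whole integrand in (20) is therefore at least
$$\big(\tfrac78-\tfrac{25}{36}\big)|K|^2+\big(\tfrac32-\tfrac{25}{18}\big)|G|^2+2t\ \ge\ 2t.$$
So $\int_Ft\le0$, and $h=0$. This proves Proposition B, and with it the Theorem. ∎

## References

[C] Z. Cao, *Rigidity of five-dimensional quasi-Einstein manifolds with constant scalar curvature*, arXiv:2511.16128.

[CRZ] J. Costa, E. Ribeiro Jr and D. Zhou, *Rigidity of compact quasi-Einstein manifolds with boundary*, arXiv:2401.16929.

[HPW1] C. He, P. Petersen and W. Wylie, *On the classification of warped product Einstein metrics*, Comm. Anal. Geom. 20 (2012), 271–311.

[HPW2] C. He, P. Petersen and W. Wylie, *Warped product Einstein metrics over spaces with constant scalar curvature*, Asian J. Math. 18 (2014), 159–190.

[H1] M. A. R. M. Horácio, *Rigidity of compact quasi-Einstein manifolds with boundary and low-dimensional focal sets*, arXiv:2611.16314.

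[H2] M. A. R. M. Horácio, *Rigidity of shrinking Ricci solitons with low-dimensional focal sets*, arXiv:2611.02740.

[L+] F. Li, W. Li, J. Ou, Y. Qu, G. Wu and D. Zhou, *Rigidity of constant-scalar-curvature Ricci shrinkers with totally geodesic focal set*, arXiv:2610.37151.

[LOQW] F. Li, J. Ou, Y. Qu and G. Wu, *Rigidity of five-dimensional shrinking gradient Ricci solitons with constant scalar curvature I*, arXiv:2411.10712.

[OQW] J. Ou, Y. Qu and G. Wu, *Some rigidity results on shrinking gradient Ricci soliton*, arXiv:2411.06395.

[W] P. Walczak, *An integral formula for a Riemannian manifold with two orthogonal complementary distributions*, Colloq. Math. 58 (1990), 243–252.
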